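\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IH}{\mathbb{H}_{\IR}}
\newcommand{\person}[1]{\textsc{#1}}

\begin{document}
\title{One Square Root Suffices for \\ \person{Post}'s Problem over the Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{One Square Root Suffices for Post's Problem over the Reals}
\institute{}
\maketitle

\begin{abstract}
Meer and Ziegler proved that, for BSS machines, the rationals are
strictly easier than the algebraic reals, and that an oracle for the
rationals does not make transcendence semi-decidable. We give a short
elementary proof of this theorem. Earlier proofs need algebraic numbers
of large degree, or ones outside the field generated by the machine's
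constants. Ours takes its inputs from $\IQ(\sqrt2)$ whatever the
constants are, and needs only a linear functional and a limit.

The same argument shows that $\IQ(\sqrt2)$ is itself undecidable
relative to $\IQ$, and it yields incomparable degrees.
\end{abstract}

\section{Introduction}
Can a machine that recognizes fractions also recognize algebraic numbers?

For the real number model of \person{Blum}, \person{Shub}, and
\person{Smale} \cite{BSS}, the answer is no, as \person{Meer} and
\person{Ziegler} showed in \cite{MZ}. Their theorem places the set $\IQ$
strictly between the decidable problems and the real Halting Problem
$\IH$. It thus settles the real version of \person{Post}'s Problem by an
explicit example.

\medskip
To prove such a result one runs a machine on a transcendental input $t$
and looks for an algebraic input on which it behaves in the same way.
Sign tests are handled by continuity. The difficulty lies in the oracle
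queries ``$f(x)\in\IQ$?'', where $f$ is a rational function whose
coefficients depend on arbitrary real constants of the machine.

We approach $t$ by numbers $r+s\sqrt2$ whose conjugates $r-s\sqrt2$ tend
to $0$. A rational value of $f$ is unchanged by conjugation. So if such
values occur infinitely often, their limit $f(t)$ can also be computed
on the conjugate side, at $0$, and there it turns out to lie in
$\IQ(\sqrt2)$. For non-constant $f$, the choice of $t$ excludes this.

\medskip
Section~\ref{secModel} fixes the notation. Section~\ref{secMain} contains
the complete proof, with the reduction in Section~\ref{secPos} and the
separation in Section~\ref{secNeg}. Section~\ref{secMore}, which is not
needed for the main theorem, applies the argument to other oracles.

\subsection{Related Work}
The proof in \cite{MZ} selects a path of the decision tree that is
followed by uncountably many inputs. It then uses rational interpolation
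and degrees of field extensions to show that algebraic inputs of high
degree follow this path, too. The converse reduction is obtained there
by computing minimal polynomials.

The closest work, and the simplest earlier proof that we know, is due to
\person{Calvert}, \person{Kramer}, and \person{Miller}
\cite[\textsc{Theorems~3.1} and \textsc{4.1}]{CKM}. They separate the
algebraic numbers of degree at most $d$ from those of degree at most
$d-1$, and their argument for $d=2$ also gives the separation of
\cite{MZ}. It uses an input $b+\sqrt u$ such that $\sqrt u$ lies outside
the field $K$ generated by the machine's constants, and such that each
relevant $f$ takes different values at $b\pm\sqrt u$. The first
requirement is met through the theorem that subfields of finitely
generated fields are finitely generated. The second is met through a
lemma on derivatives. Their proof that no countable oracle decides $\IH$
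\cite[\textsc{Theorem~3.1}]{CKM10} instead uses inputs of high degree
over a field containing $K$.

We take two ideas from \cite{CKM}: following a single input that is
transcendental over $K$ (their \textsc{Lemma~2.1}), and comparing a
quadratic irrational with its conjugate. Prescribing separate limits for
a sequence and for its conjugates is the simplest case of weak
approximation \cite{AW}, and descending a linear relation to a subfield
by a linear functional is a standard device. Our contribution is their
combination in Lemma~\ref{lemConj}. It removes the need to choose the
algebraic input outside $K$, and with it all interpolation, derivatives,
degree estimates, and structure theory of finitely generated fields. The
only property of $K$ that we use is that it is countable.

\subsection{BSS Machines and Oracles}\label{secModel}
We use the model of \cite{BSS,MZ}. A machine is a finite program that
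may contain finitely many arbitrary real constants. It can load these
constants, copy registers, apply $+,-,\times,\div$, and branch on the
sign of a register. The addresses it uses depend only on the sequence of
instructions executed so far. A machine with \emph{oracle} $B$ can also
branch on whether a tuple of register contents belongs to $B$. All our
oracles are subsets of $\IR$, so only queries about single numbers
matter.

A machine \emph{semi-decides} the set of inputs on which it halts. We
write $A\preceq B$ if some machine with oracle $B$ decides $A$, and
$A\prec B$ if in addition $B\npreceq A$. Two sets are
\emph{incomparable} if neither reduces to the other. Note that
$A\preceq B$ makes the complement of $A$ semi-decidable with oracle $B$.

\section{A Short Solution to \person{Post}'s Problem over the Reals}
\label{secMain}
Let $\IA$ be the set of algebraic reals and $\IT:=\IR\setminus\IA$. The
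following is \cite[\textsc{Theorem~4}]{MZ}.

\begin{theorem}[Meer and Ziegler]\label{thMain}
For BSS machines with arbitrary real constants, $\IQ\prec\IA$. Moreover,
no such machine semi-decides $\IT$ with oracle $\IQ$.
\end{theorem}

The set $\IQ$ is well known to be semi-decidable and undecidable. Since
$\IA$ is semi-decidable, $\IA\preceq\IH$, and so the theorem gives
$\emptyset\prec\IQ\prec\IH$.

\subsection{Recognizing Rationals with an $\IA$--Oracle}\label{secPos}
The classical rational root test is all that this direction requires.

\begin{lemma}\label{lemPos}
$\IQ\preceq\IA$.
\end{lemma}
\begin{proof}
Reject the input $x$ if the oracle reports $x\notin\IA$. Otherwise,
enumerate the non-zero polynomials $p\in\IZ[X]$ until one with $p(x)=0$
appears. Let $m$ be its degree and $c$ its leading coefficient. If
$x=r/s$ in lowest terms, then $s^mp(x)=0$ shows that $s\mid cr^m$, and
hence $s\mid c$. Therefore $x\in\IQ$ iff $cx\in\IZ$. To decide the
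latter, subtract $1$ from $|cx|$ as long as the number is at least $1$,
and compare the remainder with $0$.
\qed
\end{proof}

\subsection{Misleading a Machine with a $\IQ$--Oracle}\label{secNeg}
Let $E:=\IQ(\sqrt2)$. Conjugation,
$\overline{r+s\sqrt2}:=r-s\sqrt2$ for $r,s\in\IQ$, is an automorphism
of $E$ that fixes $\IQ$. Given $t\in\IR$, choose rationals
$r_n\to t/2$ and $s_n\to t/(2\sqrt2)$, and put $a_n:=r_n+s_n\sqrt2$.
Then
\begin{equation}\label{eqSeq}
a_n\in E,\qquad a_n\to t,\qquad \bar a_n\to0\enspace.
\end{equation}

\begin{lemma}\label{lemConj}
Let $(a_n)$ satisfy (\ref{eqSeq}), and let $f\in\IR(X)$ be defined at
$t$. If $f(a_n)\in\IQ$ for infinitely many $n$, then $f(t)\in E$.
\end{lemma}
\begin{proof}
Write $f=p/q$ with coprime polynomials $p=\sum_jp_jX^j$ and
$q=\sum_jq_jX^j$. Then $p_0$ and $q_0$ are not both zero. Let
$V\subseteq\IR$ be the finite-dimensional $E$-vector space spanned by
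all $p_j,q_j$. Choose an $E$-linear map $\lambda:V\to E$ that is
non-zero on at least one of $p_0,q_0$.

Whenever $f(a_n)$ is rational, we may apply first $\lambda$ and then
conjugation to the equation $p(a_n)=f(a_n)\,q(a_n)$, and obtain
\[
\sum_j\overline{\lambda(p_j)}\;\bar a_n^{\,j}
\;=\;f(a_n)\sum_j\overline{\lambda(q_j)}\;\bar a_n^{\,j}\enspace.
\]
Letting $n\to\infty$ through these indices gives
$\overline{\lambda(p_0)}=f(t)\,\overline{\lambda(q_0)}$. By the choice
of $\lambda$, this forces $\lambda(q_0)\neq0$. Hence
$f(t)=\overline{\lambda(p_0)}\,/\,\overline{\lambda(q_0)}\in E$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thMain}]
Let $M$ be a machine with oracle $\IQ$ that halts on every input from
$\IT$. We show that $M$ also halts on some element of $E\subseteq\IA$.
Thus $\IT$ is not semi-decidable with oracle $\IQ$, so
$\IA\npreceq\IQ$, and Lemma~\ref{lemPos} supplies the rest.

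The field $K$ generated by the constants of $M$ is countable, so some
$t\in\IR$ is transcendental over $K$. In particular, $M$ halts on $t$.
Every register content in this run equals $f(t)$ for a unique
$f\in K(X)$, and only finitely many $f$ occur. Take $(a_n)$ as in
(\ref{eqSeq}). We claim that, for each of these $f$ and all large $n$,
\begin{equation}\label{eqSame}
\operatorname{sign}f(a_n)=\operatorname{sign}f(t)
\qquad\text{and}\qquad
f(a_n)\in\IQ\;\Leftrightarrow\;f(t)\in\IQ\enspace.
\end{equation}
This is trivial for constant $f$. If $f=p/q$ is not constant, then
$f(t)$ is transcendental over $K$, for otherwise $t$, as a root of the
non-zero polynomial $p-f(t)q$, would be algebraic over $K$. Hence
$f(t)\notin E$, and in particular $f(t)\neq0$. For large $n$, the value
$f(a_n)$ is therefore defined and has the sign of $f(t)$ by continuity,
and it is irrational by Lemma~\ref{lemConj}.

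Fix an $n$ for which (\ref{eqSame}) holds for all these $f$. By
induction on the number of steps, $M$ executes the same instructions on
$a_n$ as on $t$, holding $f(a_n)$ wherever it held $f(t)$. Indeed,
(\ref{eqSame}) keeps every divisor non-zero and preserves the outcome of
every sign test and every oracle query. So $M$ halts on $a_n\in E$.
\qed
\end{proof}

\section{Other Oracles and Incomparable Degrees}\label{secMore}
The proof has shown that already $\IQ(\sqrt2)\npreceq\IQ$, even for
machines that have $\sqrt2$ among their constants. It extends directly
to other fields.

\begin{proposition}\label{propGen}
Let $F\subseteq\IR$ be a countable field, and let $d\in\IN$ satisfy
$\sqrt d\notin F$. If $\IQ(\sqrt d)\subseteq S\subseteq\IA$, then
$\IR\setminus S$ is not semi-decidable with oracle $F$. In particular,
$S\npreceq F$.
\end{proposition}
\begin{proof}
Put $E:=F(\sqrt d)$, with conjugation over $F$, and use
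$a_n:=r_n+s_n\sqrt d$ with rationals $r_n\to t/2$ and
$s_n\to t/(2\sqrt d)$. Lemma~\ref{lemConj} then holds with ``$f(a_n)\in
F$'' as its hypothesis, because its proof needs only that $f(a_n)$ lies
in $E$ and is fixed by conjugation. In the proof of
Theorem~\ref{thMain}, let $K$ be generated by $F$ and the constants.
This field is countable and $E$ is algebraic over it, so that proof
applies with $F$ as the oracle. Hence a machine that halts on all of
$\IT$ also halts on some $a_n\in\IQ(\sqrt d)\subseteq S$.
\qed
\end{proof}

For a prime $\ell$, let $\IQ(\sqrt[*]{\ell})$ denote the union of the
real fields $\IQ(\ell^{1/N})$, $N\geq1$. The first of the following
statements is from \cite[\textsc{Section~3}]{MZ}.

\begin{corollary}
Let $k$ and $\ell$ be distinct primes. Then $\IQ(\sqrt[*]{k})$ and
$\IQ(\sqrt[*]{\ell})$ are incomparable, and so are $\IQ(\sqrt k)$ and
$\IQ(\sqrt\ell)$.
\end{corollary}
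\begin{proof}
By symmetry and Proposition~\ref{propGen}, it suffices to show
$\sqrt k\notin\IQ(\sqrt[*]{\ell})$. We recall the standard argument.
Suppose that $\sqrt k\in\IQ(\theta)$ with $\theta=\ell^{1/N}$. By
\person{Eisenstein}'s criterion, $\theta$ has degree $N$ over $\IQ$, so
its minimal polynomial over $\IQ(\sqrt k)$ has degree $N/2$. This
polynomial divides $X^N-\ell$, whose complex roots all have modulus
$\theta$. Its constant coefficient is therefore
$\pm\theta^{N/2}=\pm\sqrt\ell$, whence $\sqrt\ell=r+s\sqrt k$ with
$r,s\in\IQ$. Squaring gives $rs=0$, so $\ell$ or $\ell/k$ is the square
of a rational, which is false.
\qed
\end{proof}

\section{Conclusion}
The theorem of \person{Meer} and \person{Ziegler} follows from the
rational root test and one lemma on conjugation in $\IQ(\sqrt2)$. That
lemma holds for all real coefficients, so the algebraic nature of a
machine's constants never has to be examined. The argument does use that
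the oracle is a field, and we make no claim to have simplified the finer
hierarchy by algebraic degree established in \cite{CKM}.

\end{document}
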